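\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{theoremn}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\M}{\overline{M}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\def\phi{\varphi}

\begin{document}

\title{Automorphisms of $\M_{g,n}$ via elliptic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Massarenti's theorem that, for $2g-2+n\geq 3$, the stack $\cM_{g,n}$ and its coarse space $\M_{g,n}$ have no automorphisms besides the permutations of the markings. The singular locus of $\M_{g,n}$ has a distinguished component with normalization $\M_{g-1,n+1}$, and we argue by induction on it. We also treat all the remaining values of $g,n$, correcting one of them: the threefold $\M_2$ is toric, with automorphism group $(\CC^*)^3$.
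\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Stable $n$-pointed curves of genus $g$ form a smooth proper stack $\cM_{g,n}$ with a projective coarse moduli space $\M_{g,n}$. The symmetric group $S_n$ acts on both by relabelling the markings.
\begin{question}
Do $\M_{g,n}$ and $\cM_{g,n}$ have any other symmetries?
\end{question}
In genus zero the question was settled by \textit{A. Bruno} and \textit{M. Mella} \cite{BM}, through a study of linear systems and Cremona transformations on Kapranov's model of $\M_{0,n}$. The general case is due to \textit{A. Massarenti} \cite{Ma}, and was carried over to other fields in \cite{FM}. His proof rests on three substantial results: the theorem of Bruno and Mella, the description of the nef divisors of $\M_{g,n}$ by \textit{A. Gibney}, \textit{S. Keel} and \textit{I. Morrison} \cite[Theorem 0.9]{GKM}, and the theorem of \textit{H. L. Royden} on Teichm\"uller space \cite{Ro}.

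Here we prove the following statement without using any of the three.

\begin{theoremn}
If $2g-2+n\geq 3$, permuting the markings gives isomorphisms
$$S_n\cong\Aut(\cM_{g,n})\cong\Aut(\M_{g,n}).$$
In particular $\Aut(\cM_g)$ and $\Aut(\M_g)$ are trivial for $g\geq 3$. Apart from the point $\M_{0,3}$, the other cases are:
\begin{itemize}
\item[-] $\Aut(\M_{0,4})\cong\Aut(\cM_{0,4})\cong PGL(2)$;
\item[-] $\Aut(\M_{1,1})\cong PGL(2)$ and $\Aut(\cM_{1,1})\cong\CC^*$;
\item[-] $\Aut(\M_{1,2})\cong(\CC^*)^2$ and $\Aut(\cM_{1,2})$ is trivial;
\item[-] $\Aut(\M_{2})\cong(\CC^*)^3$ and $\Aut(\cM_{2})$ is trivial.
\end{itemize}
\end{theoremn}

This is the main theorem of \cite{Ma}, with one necessary correction. It is asserted there that the coarse space $\M_2$ has no non-trivial automorphism. This is false: the description of $\M_2$ by \textit{J. Igusa} \cite{Ig} and \textit{B. Hassett} \cite{Ha} shows that it is a toric variety. The argument in \cite{Ma} applies Royden's theorem to the variety $M_2$, whereas that theorem only controls automorphisms which respect the orbifold structure.

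Our proof starts from the singularities of the coarse space. For $g\geq 1$ let $Z\subset\M_{g,n}$ be the locus of curves having an elliptic tail with $j=0$. It is the only locus of codimension two along which the local fundamental group has order divisible by three, so every automorphism $\phi$ preserves it. The normalization of $Z$ is $\M_{g-1,n+1}$, and by induction we may assume that $\phi$ is the identity on $Z$. If $g\geq 2$, we then look at curves with two such tails. The whole forgetful fiber over such a curve lies in $Z$, and from this we deduce that $\phi$ has finite order. At such a curve two branches of $Z$ cross transversally, and this forces $\phi=\Id$. The induction begins in genus zero, where we classify the morphisms $\M_{0,n}\to\PP^1$ by means of one inequality on a blow-up of $\PP^1\times\PP^1$.

Several ingredients come from earlier work. The classification of the morphisms $\M_{0,n}\to\PP^1$, and the plan of obtaining it by restriction to the boundary and applying it to automorphisms, are from \cite{BM}, which also records a proof by \textit{J. McKernan} and \textit{J. Tevelev}. The combinatorial end of Theorem \ref{zero} is close to the work of \textit{A. Abreu} and \textit{M. Pacini} on the boundary complex \cite{AP}. The singularities produced by elliptic tails were analyzed by \textit{J. Harris} and \textit{D. Mumford} \cite{HMu}. From \cite{Ma} we take three ideas: descending automorphisms along forgetful morphisms, viewing $\M_{1,2}$ as a toric surface, and recovering the $j$-invariant from the canonical class. No result of \cite{BM} or \cite{Ma} is assumed.

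Section \ref{prel} collects standard facts. Section \ref{toric} deals with $\M_{1,2}$ and $\M_2$, Section \ref{coarse} contains the induction, and Section \ref{stack} passes to the stacks.

\section{Notation and Preliminaries}\label{prel}
The ground field is $\CC$, and we put $\chi=2g-2+n$. The variety $\M_{g,n}$ is normal, projective and $\mathbb{Q}$-factorial. Unless otherwise stated, classes of curves and divisors are numerical, with rational coefficients. Automorphisms of a pointed curve fix the markings; if $\chi\geq 2$ and $(g,n)\neq(2,0)$, a general curve has only the identity. The facts on moduli of curves recalled below can be found in \cite{ACG} and \cite{HMo}.

\subsubsection*{Forgetful morphisms}
Let $\pi_i:\M_{g,n}\to\M_{g,n-1}$ forget the marking $x_i$. Given $[C]\in\M_{g,n-1}$, letting $x_i$ run through $C$ defines a morphism $C\to\M_{g,n}$, which identifies the reduced fiber $\pi_i^{-1}([C])$ with $C/\Aut(C)$. We denote by $F_i$ the push-forward of the fundamental class of $C$. It does not depend on $C$, since the universal curve is flat. If $\chi\geq 3$ and $k\neq i$, then $\pi_{i*}F_k=F_k$.

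\begin{Lemma}\label{num}
Let $\phi$ be an automorphism of $\M_{g,n}$.
\begin{itemize}
\item[(a)] If $\phi_*F_i=F_i$, then $\pi_i\circ\phi=\overline{\phi}\circ\pi_i$ for an automorphism $\overline{\phi}$ of $\M_{g,n-1}$.
\item[(b)] Let $D$ be a prime divisor, a dense subset of which is swept out by irreducible curves of class $\beta$. If $D\cdot\beta<0$ and $\phi_*\beta=\beta$, then $\phi(D)=D$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) We have $(\pi_i\circ\phi)_*F_i=0$, so $\pi_i\circ\phi$ is constant on the fibers of $\pi_i$. Since $\pi_{i*}\mathcal{O}=\mathcal{O}$, it factors through $\pi_i$. The same holds for $\phi^{-1}$.

(b) The images of these curves meet $D$ negatively, so they lie in $D$.
\end{proof}

\subsubsection*{Divisor classes}
We identify rational divisor classes on $\M_{g,n}$ with their pull-backs to the stack. As usual $\lambda$ is the Hodge class, $\psi=\sum\psi_i$ is the sum of the cotangent classes, and $\delta$ is the class of the boundary of the stack. We write $\delta_{irr}$ and $\delta_1$ for the summands of $\delta$ given by non-separating nodes and by unmarked elliptic tails; both vanish if $g=0$. One has
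\begin{equation}\label{psi}
\psi_i\cdot F_i=\chi-1,\qquad \psi_k\cdot F_i=1\quad(k\neq i).
\end{equation}
So for $\chi\geq 3$ the classes $\psi_i$ are distinct, and $S_n$ acts faithfully on $\M_{g,n}$.

The canonical class of the stack is $13\lambda+\psi-2\delta$. For $\chi\geq 3$, subtracting the ramification of $\cM_{g,n}\to\M_{g,n}$ gives
\begin{equation}\label{can}
K_{\M_{g,n}}=13\lambda+\psi-2\delta-\delta_1-\rho .
\end{equation}
Here $\rho=0$ with two exceptions: on $\cM_{2,1}$ it is the Weierstrass divisor, and on $\cM_3$ it is the hyperelliptic divisor, of class $9\lambda-\delta_{irr}-3\delta_1$.

\subsubsection*{Quotient singularities}
Let $G\subset GL(V)$ be a finite group and $R$ the subgroup generated by its reflections. By \cite{Pr} the local fundamental group of the smooth locus of $V/G$ at the origin is $G/R$. We call it the \textit{local group} of the point. Moreover, if $R$ is trivial, every automorphism of the analytic germ $(V/G,0)$ lifts to $(V,0)$.

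The germ of $\M_{g,n}$ at $[C]$ is $\Def(C)/\Aut(C)$. Let $E_0$ be the elliptic curve with $j=0$. A \textit{special tail} of $C$ is a component isomorphic to $E_0$ which has no markings and meets the rest of $C$ in one point. It gives a subgroup $\mu_6\subseteq\Aut(C)$. If $t$ smooths the node and $s$ deforms the tail, this subgroup acts on $\Def(C)$ by
\begin{equation}\label{act}
(t,s)\mapsto(\zeta t,\zeta^2s),
\end{equation}
and trivially on the other coordinates \cite[\S 2]{HMu}. Thus $\mu_2$ acts by a reflection, and $\mu_6/\mu_2\cong\mu_3$ acts by scalars on the plane with coordinates $(t^2,s)$.

\section{The moduli spaces $\M_{1,2}$ and $\M_2$}\label{toric}

The surface $\M_{1,2}$ is the quotient of the family of projective cubics $y^2=x^3+ax+b$, with $(a,b)\neq(0,0)$, by $\CC^*$ acting on $(x,y,a,b)$ with weights $(2,3,4,6)$. Dividing first by $-1$ eliminates $y$. Hence
$$\M_{1,2}=\bigl(\PP^1\times(\mathbb{A}^2\setminus\{0\})\bigr)/\CC^*,$$
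with weights $(1,2,3)$ on $(x,a,b)$. This is a toric surface. It has homogeneous coordinates $z_0,\dots,z_3$, where $x=z_1/z_0$, $a=z_2$, $b=z_3$, and their degrees in the class group $\mathbb{Z}^2$ are
\begin{equation}\label{deg1}
(0,1),\quad(1,1),\quad(2,0),\quad(3,0).
\end{equation}

Now let $I_2,I_4,I_6,I_{10}$ be Igusa's invariants of a binary sextic, denoted by $A,B,C,D$ in \cite[\S 2.2]{Ha}, and set $I_6'=I_2I_4-3I_6$. Then $M_2$ is the open subset $I_{10}\neq0$ of $\operatorname{Proj}\CC[I_2,I_4,I_6',I_{10}]=\PP(1,2,3,5)$. By \cite{Ig} and \cite{Ha}, the space $\M_2$ is the weighted blow-up of this variety at $[1:0:0:0]$, with weights $(2,3,6)$ in the coordinates
$$I_4/I_2^2,\qquad I_6'/I_2^3,\qquad I_{10}/I_2^5;$$
see \cite[\S\S 2.5--2.6]{Ha} for the statement. These coordinates are monomials, so $\M_2$ is toric as well. Let $H$ be the pull-back of $\mathcal{O}(1)$ and $E$ the exceptional divisor. The five invariant prime divisors have classes $E$, $H$, $2H-2E$, $3H-3E$ and $5H-6E$. In the basis $H-E,E$ the homogeneous coordinates therefore have degrees
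\begin{equation}\label{deg2}
(0,1),\quad(1,1),\quad(2,0),\quad(3,0),\quad(5,-1).
\end{equation}

\begin{Proposition}\label{tori}
The automorphism groups of $\M_{1,2}$ and $\M_2$ are their tori $(\CC^*)^2$ and $(\CC^*)^3$. In particular they act trivially on classes of curves and of divisors.
\end{Proposition}
\begin{proof}
Effective divisors on a complete toric variety are given by homogeneous polynomials in the coordinates \cite{Co}. An automorphism $\phi$ permutes the primitive generators of the effective cone, which are $(0,1),(1,0)$ for $\M_{1,2}$ and $(0,1),(5,-1)$ for $\M_2$. It also fixes the anticanonical class, which is the sum of the degrees, namely $(6,2)$ and $(11,1)$ respectively. This is not proportional to the sum of the two generators, so $\phi$ cannot exchange them. Hence $\phi$ acts trivially on the class group.

By (\ref{deg1}) and (\ref{deg2}) each coordinate is the only monomial of its degree. So $\phi$ preserves every invariant prime divisor. It then multiplies each character of the torus by a constant, which means that it is an element of the torus.
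\end{proof}

\begin{Remark}\label{gamma}
Let $\Gamma\subset\M_{1,2}$ be the irreducible curve $x^3+ax+b=0$. A point of the open orbit represents a curve with a non-trivial automorphism exactly when $y=0$, that is, when it lies on $\Gamma$. The torus element $(x,a,b)\mapsto(c_1x,c_2a,c_3b)$ preserves $\Gamma$ only if $c_1^3=c_1c_2=c_3$, and then it acts trivially. So the identity is the only automorphism of $\M_{1,2}$ preserving $\Gamma$.
\end{Remark}

\section{Automorphisms of $\M_{g,n}$}\label{coarse}

\subsubsection*{Genus zero}
For a set $I$ of four markings let $r_I:\M_{0,n}\to\M_{0,4}\cong\PP^1$ be their cross-ratio. Let $D_P$ be the boundary divisor along which a node separates the markings in $P$ from the others.

\begin{Lemma}\label{pencil}
Every non-constant morphism $f:\M_{0,n}\to\PP^1$ factors through a unique $r_I$.
\end{Lemma}
\begin{proof}
For any morphism $f:\M_{0,n}\to\PP^1$ put $L=f^*\mathcal{O}(1)$, $d_i=L\cdot F_i$ and $J=\{i\mid d_i>0\}$. Since $f$ factors through $\pi_i$ exactly when $d_i=0$, the set $J$ consists of the markings on which $f$ depends. In particular either $J$ is empty or $|J|\geq 4$. We must show that $|J|\in\{0,4\}$. We use induction on $n$, and may assume $n\geq 5$ and $J\neq\emptyset$.

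A general fiber $S$ of the morphism forgetting $x_i$ and $x_j$ is the blow-up of $\PP^1\times\PP^1$ at the diagonal points $(x_k,x_k)$, $k\neq i,j$. Its rulings have classes $F_i$ and $F_j$. The $k$-th exceptional curve is a fiber of $D_{ijk}=\M_{0,4}\times\M_{0,n-2}\to\M_{0,n-2}$, so its class $e_{ijk}$ is symmetric in $i,j,k$. Put $m_{ijk}=L\cdot e_{ijk}$. The nef class $L$ is non-negative on the strict transforms of the rulings and of the diagonal, hence
$$0\leq m_{ijk}\leq\min(d_i,d_j,d_k),\qquad \sum_k m_{ijk}\leq d_i+d_j .$$
Now take $i,j\in J$ with $d_i\leq d_j$. Since $(L|_S)^2=0$,
$$2d_id_j=\sum_k m_{ijk}^2\leq d_i\sum_k m_{ijk}\leq d_i(d_i+d_j)\leq 2d_id_j ,$$
and equality holds throughout. So the $d_i$ with $i\in J$ have a common value $d$. Moreover, for each pair $i,j\in J$ we have $m_{ijk}=d$ for exactly two indices $k$, both in $J$, and $m_{ijk}=0$ for the others. Thus the triples with $m_{ijk}>0$ cover every pair in $J$ twice, and $3$ divides $|J|(|J|-1)$. In particular $|J|\neq 8$.

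Fix $i,j\in J$ and restrict $f$ to $D_{ij}\cong\M_{0,n-1}$. On $D_{ij}$ the fiber class of the attaching point is the strict transform $F_i+F_j-\sum_k e_{ijk}$ of the diagonal, on which $L$ has degree zero. The fiber class of $x_k$ is $F_k-e_{ijk}$, as one sees by computing $F_k$ on a curve with a rational tail carrying $x_i$ and $x_j$. On it $L$ has degree $d_k-m_{ijk}$. So $f|_{D_{ij}}$ depends on exactly $|J|-4$ markings. By induction $|J|\in\{4,8\}$, hence $|J|=4$.
\end{proof}

By a \textit{pencil} we mean a morphism onto $\PP^1$ with connected fibers, up to automorphisms of $\PP^1$. By the lemma, the pencils on $\M_{0,n}$ are the $r_I$.

\begin{Theorem}\label{zero}
For $n\geq 5$ every automorphism of $\M_{0,n}$ is a permutation of the markings.
\end{Theorem}
\begin{proof}
The pencil $r_I$ maps $D_P$ to a point exactly when $|I\cap P|=2$. These divisors are the components of its fibers over the three boundary points of $\M_{0,4}$. These three fibers are reducible, and the others are irreducible. An automorphism $\phi$ permutes the pencils, hence it permutes the boundary divisors. If $|P|=p$, the number of pencils contracting $D_P$ is $\binom{p}{2}\binom{n-p}{2}$, which is smallest exactly for $p\in\{2,n-2\}$. So $\phi$ permutes the divisors $D_{ij}$.

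Two of these are disjoint exactly when the two pairs share one index. Four or more pairs which meet two by two have a common index. Therefore the only sets of $n-1$ mutually disjoint divisors $D_{ij}$ are the $n$ sets $\{D_{ij}\mid j\neq i\}$. After composing $\phi$ with a permutation we may assume that it preserves each of these sets, and so each $D_{ij}$.

Then $r_I\circ\phi$ contracts the same divisors $D_{ij}$ as $r_I$, so $r_I\circ\phi=h\circ r_I$ for some $h\in PGL(2)$. This $h$ fixes the three points $r_I(D_{ij})$, $i,j\in I$, so $h=\Id$. Thus $\phi$ preserves all cross-ratios, and $\phi=\Id$.
\end{proof}

\subsubsection*{Curves with a special tail}
From now on $g\geq 1$, $\chi\geq 3$ and $X=\M_{g,n}$. Let $Z\subset X$ be the locus of curves with a special tail. It is irreducible of codimension two. Attaching $E_0$ at the last marking gives a finite birational morphism
$$\nu:\M_{g-1,n+1}\to Z,$$
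which is therefore the normalization.

\begin{Lemma}\label{Z}
Every automorphism $\phi$ of $X$ preserves $Z$. Hence $\phi\circ\nu=\nu\circ\sigma$ for an automorphism $\sigma$ of $\M_{g-1,n+1}$.
\end{Lemma}
\begin{proof}
A general curve in $Z$ has automorphism group $\mu_6$, so its local group is $\mu_3$ by (\ref{act}). If the local group of a point has order divisible by three, the corresponding curve has an automorphism of order three. It is therefore enough to show that such curves outside $Z$ form a locus of codimension at least three.

Consider first a smooth stable $m$-pointed curve of genus $h$ with an automorphism of order three. Then $h\geq 1$. If the quotient has genus $h'$ and there are $r$ fixed points, Riemann--Hurwitz gives $h=3h'-2+r$. The markings are among the fixed points, so these curves depend on $3h'-3+r=h-1$ parameters. They have codimension $2h-2+m$ in $M_{h,m}$. For $(h,m)=(g,n)$ this is $\chi\geq 3$.

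Curves with three or more nodes also have codimension at least three. On a curve with $k\in\{1,2\}$ nodes, an automorphism of order three fixes each node and each of its branches. So it preserves every component of the normalization, pointed by the markings and the branches. It acts non-trivially on one of them, say of type $(h,m)$. Such curves have codimension at least $k+2h-2+m$. This is at least three unless $k=h=m=1$, and in that case the component is a special tail.
\end{proof}

The next two lemmas both use curves with two special tails.

\begin{Lemma}\label{fiber}
If $g\geq 2$ and $n\geq 1$, then $F_n$ is the class of a cycle supported on $Z$.
\end{Lemma}
\begin{proof}
Compute $F_n$ on a curve $[C]\in\M_{g,n-1}$ with two special tails; in $\M_2$ this is $E_0\cup E_0$. Wherever $x_n$ lies, one of the two remains a special tail.
\end{proof}

\begin{Lemma}\label{linear}
Let $g\geq 2$ and $\chi\geq 4$. An automorphism $\phi$ of $X$ of finite order which fixes $Z$ pointwise is the identity.
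\end{Lemma}
\begin{proof}
Let $C$ be a general curve of type $(g-2,n+2)$ with two special tails attached. Then $\Aut(C)$ is $\mu_6\times\mu_6$, possibly extended by an exchange of the tails. By (\ref{act}) the germ of $X$ at $[C]$ is $V/G$, where
$$V=\Def(C)/(\mu_2\times\mu_2)=U_0\oplus U_1\oplus U_2,\qquad G=\Aut(C)/(\mu_2\times\mu_2).$$
The subgroup $\mu_3\times\mu_3\subseteq G$ acts by independent scalars on the planes $U_1,U_2$ and trivially on $U_0$. Any other element of $G$ exchanges the two planes. So $G$ contains no reflection, and $\phi$ lifts to an automorphism $\Phi$ of the germ $(V,0)$.

The subspaces $V_1=U_0\oplus U_1$ and $V_2=U_0\oplus U_2$ map to $Z$. On each of them $\Phi$ preserves all $G$-orbits, so by irreducibility it agrees there with a single element of $G$. Changing the lift we may assume $\Phi|_{V_1}=\Id$. Then $\Phi$ cannot map $V_2$ to $V_1$, so it acts on $V_2$ as an element of the second factor $\mu_3$. This factor is trivial on $V_1$, so after changing the lift again $\Phi$ is the identity on $V_1\cup V_2$.

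Since $V_1+V_2=V$, the differential of $\Phi$ at $0$ is the identity. A power of $\Phi$ lies in $G$, so $\Phi$ has finite order and is linearizable. Hence $\Phi=\Id$, and $\phi=\Id$.
\end{proof}

In genus one there is no room for two tails, and we use the following instead.

\begin{Lemma}\label{one}
Let $n\geq 3$. An automorphism $\phi$ of $\M_{1,n}$ which fixes every class $F_i$ is the identity.
\end{Lemma}
\begin{proof}
By Lemma \ref{num}(a), applied repeatedly, $\phi$ descends along each forgetful morphism $\M_{1,n}\to\M_{1,2}$ to a torus element $\tau$, and $\tau$ lifts to $\M_{1,3}$. Over a general point of $\Gamma$ the reduced fiber of $\M_{1,3}\to\M_{1,2}$ is rational. Over a point of the open orbit outside $\Gamma$ with $j\neq\infty$ it is elliptic. The torus permutes the fibers of $j$, so $\tau(\Gamma)$ is not one of them. Hence $\tau(\Gamma)=\Gamma$, and $\tau=\Id$ by Remark \ref{gamma}.

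So $\phi$ maps a general point $[E,x_1,\dots,x_n]$ to a point $[E,y_1,\dots,y_n]$ with $y_i-y_k=\pm(x_i-x_k)$ for all $i,k$. We may normalize $x_1=y_1=0$ and $x_2=y_2$. If $y_k=-x_k$ for some $k\geq 3$, then $2x_k=0$ or $2x_2=0$, contrary to generality. Thus $y_k=x_k$ for all $k$.
\end{proof}

\subsubsection*{The induction}
We begin with the two spaces of positive genus having $\chi=3$.

\begin{Proposition}\label{base}
We have $\Aut(\M_{1,3})=S_3$, and $\Aut(\M_{2,1})$ is trivial.
\end{Proposition}
\begin{proof}
Let $\phi$ be an automorphism of $X=\M_{1,3}$. Write $\delta=\delta_{irr}+\delta_1+\delta'$. The relations $\delta_{irr}=12\lambda$ and $\psi=3\lambda+3\delta_1+2\delta'$ of \cite[Theorem 2.2]{AC} turn (\ref{can}) into $K_X=-8\lambda$. So $\phi$ permutes the fibers of $j:X\to\M_{1,1}$. The reduced fiber over a smooth curve $E$ is a finite quotient of the blow-up of $E\times E$ at the origin, hence it is normal. The remaining fiber $\Delta_{irr}$ is not normal, since it has two branches at a general curve with two non-separating nodes. So $\phi$ preserves $\Delta_{irr}$ and acts on its normalization $N=\M_{0,5}/(45)$.

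A pencil on $N$ pulls back to a morphism which factors through an $r_I$ with $I$ invariant under the transposition $(45)$, by Lemma \ref{pencil}. So $N$ has exactly three pencils, given by forgetting $x_1$, $x_2$ or $x_3$. Their general fibers have classes $F_1,F_2,F_3$ in $X$, so $\phi$ permutes these classes. After composing with a permutation, Lemma \ref{one} gives $\phi=\Id$.

Now let $\phi$ be an automorphism of $X=\M_{2,1}$. By Lemma \ref{Z} and Proposition \ref{tori} it fixes the class of every curve in $Z$. By Lemmas \ref{fiber} and \ref{num}(a) it descends to $\M_2$, where it fixes all divisor classes, again by Proposition \ref{tori}. The Picard number of $X$ is three, and $K_X$ has degree $-2$ on a general fiber $\PP^1$ of $\pi_1$. So $K_X$ and the classes from $\M_2$ span, and $\phi$ acts trivially on numerical classes.

We claim that $\phi$ preserves the Weierstrass divisor $W$. Let $S$ be the double cover of the Hirzebruch surface $\mathbb{F}_2$ branched along the negative section and five general sections disjoint from it. Then $S\to\PP^1$ is a family of stable curves of genus two. The preimage of $W$ under the induced morphism $S\to X$ is the ramification curve. The curve $\Sigma$ over the negative section is a connected component of it, and $\Sigma^2=-1$. So the image of $\Sigma$ meets $W$ negatively. These images sweep out a dense subset of $W$, and the claim follows from Lemma \ref{num}(b).

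The fiber of $\pi_1$ over a general $[C]\in M_2$ meets $W$ in the six branch points of $C\to\PP^1$. These points determine $C$ and have no projective symmetry. Hence $\phi$ maps this fiber to itself by the identity.
\end{proof}

\begin{Theorem}\label{main}
If $2g-2+n\geq 3$, then $\Aut(\M_{g,n})=S_n$.
\end{Theorem}
\begin{proof}
We use induction on $\chi$. By Theorem \ref{zero} and Proposition \ref{base} we may assume $g\geq 1$ and $\chi\geq 4$. Let $\phi\in\Aut(X)$. By induction the automorphism $\sigma$ of Lemma \ref{Z} lies in $S_{n+1}$.

We claim that $\sigma$ fixes the last marking. This is clear if $n=0$. If $n\geq 1$, then $\rho=0$ in (\ref{can}). The pull-backs by $\nu$ of $\lambda,\psi,\delta,\delta_1$ are $\lambda$, $\psi-\psi_{n+1}$, $\delta-\psi_{n+1}$, $\delta_1-\psi_{n+1}$, see \cite[\S 3]{AC}. Hence
$$\nu^*K_X=(13\lambda+\psi-2\delta-\delta_1)+2\psi_{n+1}.$$
Both $\nu^*K_X$ and the class in brackets are $\sigma$-invariant. So is $\psi_{n+1}$, and the claim follows from (\ref{psi}). After composing $\phi$ with an element of $S_n$ we may therefore assume that \textit{$\phi$ fixes $Z$ pointwise}. We prove that $\phi=\Id$, distinguishing three cases.

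\smallskip
\noindent\textit{The case $g\geq 2$, $n\geq 1$.} By Lemmas \ref{fiber} and \ref{num}(a), $\phi$ descends to $\M_{g,n-1}$, whose automorphism group is finite by induction. So a power of $\phi$ preserves every fiber of $\pi_n$. A general fiber is a general curve of genus $g$, which has at most two automorphisms. Hence $\phi$ has finite order, and Lemma \ref{linear} applies.

\smallskip
\noindent\textit{The case $g\geq 3$, $n=0$.} Each boundary divisor is the image of $\M_{g-1,2}$, or of $\M_{h,1}\times\M_{g-h,1}$ with $h\geq 2$. It is swept out by the images of the curves $F_2$, respectively $F_1\times\{pt\}$. On these test curves the corresponding boundary class has degree $2-2g$, respectively $2-2h$, which is negative. By Lemma \ref{fiber}, applied to $\M_{g-1,2}$ and $\M_{h,1}$, their classes are supported on $Z$. By Lemma \ref{num}(b), $\phi$ preserves the boundary $\Delta$, so it acts on the smooth locus $U$ of $M_g$.

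The pair $(X,\Delta)$ is log canonical, being locally a finite quotient of a normal crossing pair \cite[Proposition 5.20]{KM}. Since $\Delta=\delta+\delta_1$, formula (\ref{can}) gives $K_X+\Delta=13\lambda-\delta$ for $g\geq 4$, and $K_X+\Delta=4\lambda+2\delta_1$ for $g=3$. The class $13\lambda-\delta$ is ample \cite[Theorem 1.3]{CH}, so $\lambda$ is big, and $K_X+\Delta$ is big in both cases. Thus $U$ is of logarithmic general type. Such a variety has finitely many automorphisms \cite[Theorem 11.12]{Ii}, and Lemma \ref{linear} applies again.

\smallskip
\noindent\textit{The case $g=1$, $n\geq 4$.} By Lemma \ref{one} and by symmetry it is enough to show that $\phi_*F_n=F_n$. Let $D\cong\M_{1,2}\times\M_{0,n}$ be the boundary divisor along which $x_1,\dots,x_{n-1}$ lie on a rational tail. If $z\in\M_{1,2}$ is the curve with a special tail, then $\{z\}\times\M_{0,n}\subset Z$. Moving the attaching point on the rational tail gives curves which sweep out $D$ and have degree $3-n<0$ against it, by (\ref{psi}). Their class is supported on $\{z\}\times\M_{0,n}$, so $\phi(D)=D$ by Lemma \ref{num}(b).

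Now $\phi$ is the identity on one fiber of $D\to\M_{1,2}$. By the rigidity lemma \cite[Lemma 1.6]{KM}, $\phi|_D$ has the form $(p,q)\mapsto(\alpha(p),\beta_p(q))$, with $\alpha$ and $\beta_p$ automorphisms. The group $\Aut(\M_{0,n})$ is affine and $\M_{1,2}$ is complete, so $\beta_p=\beta_z=\Id$. By Proposition \ref{tori}, $\phi$ then fixes the class of every curve in $\M_{1,2}\times\{q\}$.

Finally compute $F_n$ on $E_0\cup\PP^1$, with $x_1,\dots,x_{n-1}$ on $\PP^1$. The component $\PP^1$ contributes a curve in $Z$, and $E_0$ contributes a curve in some $\M_{1,2}\times\{q\}$. Hence $\phi_*F_n=F_n$.
\end{proof}

Since $\M_{0,4}\cong\M_{1,1}\cong\PP^1$, Proposition \ref{tori} and Theorem \ref{main} cover all the coarse spaces.

\section{Automorphisms of $\cM_{g,n}$}\label{stack}

We denote by $\Aut(\cM_{g,n})$ the group of isomorphism classes of self-equivalences of the stack. Each of them induces an automorphism of $\M_{g,n}$ which preserves the function $[C]\mapsto|\Aut(C)|$.

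\begin{Proposition}\label{inj}
The homomorphism $\Aut(\cM_{g,n})\to\Aut(\M_{g,n})$ is injective whenever $2g-2+n>0$.
\end{Proposition}
\begin{proof}
Suppose that $f$ induces the identity, and let $\mathcal{C}$ be the universal pointed curve. The morphism $\operatorname{Isom}(\mathcal{C},f^*\mathcal{C})\to\cM_{g,n}$ is representable, finite and unramified, as for any two families of stable curves \cite{DM}. By assumption it is surjective. Take a reduced irreducible component which dominates the base. Since the base is normal, this component is \'etale over it \cite[Exp.~I, \S 9]{SGA}.

The stack $\cM_{g,n}$ is simply connected: the fundamental group of $\mathcal{M}_{g,n}$ is generated by Dehn twists, and these are loops around the boundary, see \cite{BP}. So the component is a section. Thus $f^*\mathcal{C}\cong\mathcal{C}$, that is, $f\cong\Id$.
\end{proof}

\begin{Theorem}
If $2g-2+n\geq 3$, then $\Aut(\cM_{g,n})=S_n$. Furthermore $\Aut(\cM_{0,4})\cong PGL(2)$ and $\Aut(\cM_{1,1})\cong\CC^*$, while $\Aut(\cM_{1,2})$ and $\Aut(\cM_2)$ are trivial.
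\end{Theorem}
\begin{proof}
By Proposition \ref{inj} we only have to decide which automorphisms of the coarse space come from the stack. Permutations do, so the first statement follows from Theorem \ref{main}. Also $\cM_{0,4}=\M_{0,4}$.

An automorphism of $\cM_{1,1}$ fixes the points $j=0$ and $j=1728$. Their stabilizer in $PGL(2)$ is $\CC^*$, and all of it is realized by the automorphisms $(a,b)\mapsto(ca,b)$ of $\cM_{1,1}=[(\mathbb{A}^2\setminus\{0\})/\CC^*]$.

An automorphism of $\cM_{1,2}$ induces a torus element which preserves $\Gamma$, so it is trivial by Remark \ref{gamma}.

Finally, $y^2=x^5-x$ is the only smooth curve of genus two with $48$ automorphisms \cite{Bo}. Its invariants are $(I_2,I_4,I_6)=(-40,-80,320)$, so $I_6'=2240$, and $I_{10}\neq0$. It therefore lies in the open orbit of $\M_2$, which is contained in $M_2$. An automorphism of $\cM_2$ induces a torus element which must fix this point. The torus acts freely on its open orbit, so that element is trivial.
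\end{proof}

\end{document}
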